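\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xyz}{\textup{\tiny XYZ}}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf Lattice supersymmetry and exact ground states\\ of the XYZ chain at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrable XYZ chain of spin $\ell/2$, obtained from the eight-vertex model by fusion, is studied at the crossing parameter $\pi/(\ell+2)$. For every $\ell\geqslant1$ and every elliptic nome $0<p<1$, its Hamiltonian is shown to possess a supersymmetry that changes the number of sites. For every odd length $L\geqslant3$ and a suitable twist, the ground-state energy is exactly proportional to $L$, and there are exactly $\ell+1$ ground states. On these states, the transfer matrix has the eigenvalues $2\cos(\pi k/(\ell+2))\,\vartheta_1(2u,p)^L$, $k=1,\dots,\ell+1$. The proofs identify the space of one spin with the functions of zero sum on $\ell+2$ points of an elliptic curve.
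\end{abstract}

\section{Introduction}

This article concerns the integrable XYZ chains of spin $\ell/2$, where $\ell\geqslant1$, at the point where the crossing parameter $2\eta$ is tied to the spin by
\begin{equation}
\label{eq:eta}
\eta=\frac{\pi}{2n},\qquad n=\ell+2.
\end{equation}
For $\ell=1$, this is the supersymmetric eight-vertex model. Stroganov \cite{stroganov} conjectured that its transfer matrix on an odd number $L$ of sites has an eigenvalue that is an exact $L$-th power. Hagendorf and Fendley \cite{HF} found a length-changing supersymmetry of the model. Hagendorf and Li\'enardy used it to prove the conjecture \cite{HL1} and to treat open boundaries \cite{HL2}.

At higher spin, most known results concern the trigonometric limit. There, simple solutions of the $TQ$-equation were found in \cite{DST}. Hagendorf \cite{H13} extended the supercharge of Yang and Fendley \cite{YF} to every spin, and the ground states of the resulting open chains were determined in \cite{HL0}. Away from this limit, a supercharge was constructed for $\ell=2$ in \cite{H13}. These works leave open whether the elliptic chains are supersymmetric for all $\ell$, and whether they have exact ground states in finite size. The question is of interest because these chains are expected to regularise massive perturbations of the $\mathcal N=2$ minimal models, which have $\ell+1$ vacua. To our knowledge, no elliptic supercharge was known for $\ell\geqslant3$, and the ground states had not been determined rigorously for any $\ell\geqslant2$. Here, we answer both questions for all $\ell$.

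We fix a nome $0<p<1$ and write $\theta_j(x)=\vartheta_j(x,p)$ for the Jacobi theta functions \cite{WW}. The $R$-matrix of the eight-vertex model is
\begin{multline}
\label{eq:R}
R(u)=\frac{\theta_1(2\eta)}{2}\bigg(\frac{\theta_1(2u+\eta)}{\theta_1(\eta)}
+\frac{\theta_3(2u+\eta)}{\theta_3(\eta)}\,\sigma^1\otimes\sigma^1\\
+\frac{\theta_2(2u+\eta)}{\theta_2(\eta)}\,\sigma^2\otimes\sigma^2
+\frac{\theta_4(2u+\eta)}{\theta_4(\eta)}\,\sigma^3\otimes\sigma^3\bigg).
\end{multline}
The space of one spin is $V=\mathrm{Sym}^\ell\,\mathbb C^2$. Fusion yields an $R$-matrix $\check R_\ell(u)$ on $V\otimes V$ and a Lax operator $\Lax(u)$ on $\mathbb C^2\otimes V$. We recall their definitions in Section \ref{sec:fusion}. Let $\Sigma$ be the action of $\ii\sigma^2$ on $V$. The Hamiltonian and the transfer matrix act on $V^L=V^{\otimes L}$, with site $L+1$ identified with site $1$. They are
\begin{gather}
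\label{eq:H}
H_\xyz=\sum_{j=1}^L (h_\xyz)_{j,j+1},\qquad h_\xyz=(1\otimes\Sigma)\,\check R_\ell'(0)\,(1\otimes\Sigma)^{-1},\\
\label{eq:T}
\T(u)=\tr_0\big(\sigma^2_0\Lax_{0L}(u)\cdots\sigma^2_0\Lax_{01}(u)\big).
\end{gather}
A rotation of every second spin by $\Sigma$ turns them into the usual higher-spin XYZ Hamiltonian and transfer matrix \cite{takebe}. These are periodic for even $L$, and twisted by $\Sigma$ for odd $L$. For $\ell=1$, \eqref{eq:H} is the periodic chain of \cite{HF,HL1}, up to normalisation and a choice of axes.

\paragraph{Supersymmetry.} Let $S$ be the translation of the chain by one site, and let $W^L\subset V^L$ be its eigenspace for the eigenvalue $(-1)^{L+1}$.

\begin{theorem}
\label{thm:1}
For each $\ell\geqslant1$ and $0<p<1$, there are a scalar product on $V$ and operators $\Q:W^L\to W^{L+1}$ with $\Q^2=0$ such that, for each $L\geqslant2$, $H_\xyz$ is Hermitian and
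\begin{equation}
\label{eq:E0}
H_\xyz-E_0=\Q\Q^\dagger+\Q^\dagger\Q\quad\text{on }W^L,\qquad
E_0=-4L\,\frac{\theta_1'(\pi/n)}{\theta_1(\pi/n)}.
\end{equation}
The space of supersymmetry singlets, that is, of states in $W^L$ annihilated by $\Q$ and $\Q^\dagger$, has dimension $\ell+1$ for odd $L$ and dimension zero for even $L$.
\end{theorem}

\paragraph{The transfer-matrix eigenvalues.} Our second result extends Stroganov's eigenvalue to arbitrary spin.

\begin{theorem}
\label{thm:2}
For each odd $L\geqslant3$, the space of supersymmetry singlets has a basis $\Psi_1,\dots,\Psi_{\ell+1}$, independent of $u$, such that
\begin{equation}
\T(u)\Psi_k=2\cos\Big(\frac{\pi k}{\ell+2}\Big)\,\theta_1(2u)^L\,\Psi_k.
\end{equation}
\end{theorem}

\paragraph{The ground states.} The supersymmetry gives information on the subspace $W^L$ only. We show that the other momentum sectors lie strictly higher.

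\begin{theorem}
\label{thm:3}
For each odd $L\geqslant3$, $E_0$ is the smallest eigenvalue of $H_\xyz$ on the whole space $V^L$. Its eigenspace is the space of supersymmetry singlets, and has dimension $\ell+1$.
\end{theorem}

Our strategy comes from \cite{HL2}. There, one chooses a non-orthogonal basis in which the local supercharge duplicates the basis vectors, computes the cohomology in this basis, and evaluates the transfer matrix on representatives. A Perron--Frobenius argument completes the proof. For spin $1/2$, the supercharge is known beforehand and its local properties can be checked on small matrices. For arbitrary spin, we proceed in the opposite order: we first find the basis, and use it to define the supercharge. The Perron--Frobenius step also has to change, because the degeneracy $\ell+1$ grows with the spin. We carry it out in an auxiliary height model, which has a supersymmetry of its own.

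The article is organised as follows. In Section \ref{sec:susy}, we construct the supercharge, identify its Hamiltonian with \eqref{eq:H} and compute its cohomology. This proves Theorem \ref{thm:1}. In Section \ref{sec:tm}, we compute the action of the transfer matrix on the singlets and prove Theorem \ref{thm:2}. In Section \ref{sec:gs}, we introduce the height model and prove Theorem \ref{thm:3}. Section \ref{sec:conclusion} contains our conclusions and a conjecture.

\section{Supersymmetry}
\label{sec:susy}

In this section, we prove Theorem \ref{thm:1}. Section \ref{sec:fusion} lists the known facts about the fused model that we use. In Section \ref{sec:basis}, we introduce the basis states and the scalar product. We define the supercharge in Section \ref{sec:Q}, compare its Hamiltonian with $H_\xyz$ in Section \ref{sec:ident}, and count the singlets in Section \ref{sec:cohom}.

\subsection{The fused model}
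\label{sec:fusion}

\paragraph{Notation.} We use the vector
\begin{equation}
\psi(x)=\begin{pmatrix}\vartheta_1(x,\sqrt p)\\ \vartheta_2(x,\sqrt p)\end{pmatrix},
\qquad \psi(x+\pi/2)=\ii\sigma^2\psi(x),
\end{equation}
and the antisymmetric bracket
\begin{equation}
[x,y]=\tfrac12\det\big(\psi(x),\psi(y)\big)=\theta_1(x-y)\,\theta_4(x+y).
\end{equation}
The function $Z(x,y)=\partial_x\ln[x,y]$ is $\pi$-periodic in both variables. The Pl\"ucker relation for the vectors $\psi'(x),\psi(x),\psi(a),\psi(b)$ gives
\begin{equation}
\label{eq:omega}
\omega_{ab}(x):=Z(x,b)-Z(x,a)=\frac{\theta_1'(0)\,\theta_4(2x)\,[b,a]}{[x,a]\,[x,b]}.
\end{equation}
For distinct $a,b\in\mathbb R/\pi\mathbb Z$, let $(a,b)$ be the open arc that runs from $a$ to $b$ in the positive direction. Since $\theta_4>0$ on $\mathbb R$ and $\theta_1>0$ on $(0,\pi)$, we have
\begin{equation}
\label{eq:sign}
\omega_{ab}<0\ \text{on }(a,b),\qquad \omega_{ab}>0\ \text{on }(b,a).
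\end{equation}

\paragraph{Vertex-face correspondence.} To a step $a\to a+\epsilon\eta$ between real heights, where $\epsilon=\pm$, we attach the vector $\psi(a,a+\epsilon\eta|u)=\psi(a-\epsilon u)$. Let $\check R=PR$, where $P$ is the permutation operator. Baxter's correspondence \cite{baxter} states that
\begin{equation}
\label{eq:VF}
\check R(u-v)\,\psi(a,b|u)\otimes\psi(b,c|v)\in\operatorname{span}_{b'}\big\{\psi(a,b'|v)\otimes\psi(b',c|u)\big\}.
\end{equation}
For two steps in the same direction, it takes the explicit form
\begin{equation}
\label{eq:straight}
R(u)\,\psi(x)\otimes\psi(y)=\theta_1(2u+2\eta)\,\psi(x-\epsilon\eta)\otimes\psi(y+\epsilon\eta)
\quad\text{if }x-y=\epsilon(u+\eta).
\end{equation}

\paragraph{Fusion.} We view $V$ as a quotient of $(\mathbb C^2)^{\otimes\ell}$, and write $v_1\cdots v_\ell$ for the image of $v_1\otimes\dots\otimes v_\ell$. In a block of $\ell$ factors with parameter $u$, the $i$-th factor carries the parameter $u-(i-1)\eta$. We use the following standard facts \cite{KRS,DJKMO,takebe}.

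First, the product of $\ell^2$ matrices $\check R$ that exchanges two blocks with parameters $u$ and $v$ descends to $V\otimes V$. We divide it by $\prod_{i,j=1}^\ell\theta_1(2u-2v+2(j-i+1)\eta)$. The result $\check R_\ell(u-v)$ is holomorphic at $u=v$, and $\check R_\ell(0)=1$.

Second, the operator
\begin{equation}
\label{eq:Lax}
\Lax(u)=\frac{R_{0\ell}(u+\ell\eta)\cdots R_{01}(u+\eta)}{\prod_{i=2}^\ell\theta_1(2u+2i\eta)}
\end{equation}
descends to $\mathbb C^2\otimes V$, and obeys the Yang--Baxter equation with $\check R_\ell$. Both operators are invariant under the simultaneous action of a Pauli matrix on all factors. Hence $[\T(u),H_\xyz]=0$.

Consider a path of $\ell$ steps from $a$ to $b=a+(2k-\ell)\eta$. The product of the vectors attached to its steps does not depend on the order of the steps. It equals
\begin{equation}
\label{eq:Phi}
\Phi(a,b|u)=\prod_{i=0}^{k-1}\psi(a-u+2i\eta)\prod_{i=0}^{\ell-k-1}\psi(a+u-2i\eta)\in V.
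\end{equation}
Repeated use of \eqref{eq:VF} gives, for generic $u-v$,
\begin{equation}
\label{eq:fusedVF}
\check R_\ell(u-v)\,\Phi(a,b|u)\otimes\Phi(b,c|v)=\sum_{b'}w_{b'}\,\Phi(a,b'|v)\otimes\Phi(b',c|u).
\end{equation}
We need the coefficients in one case only. If all $2\ell$ steps go up, then \eqref{eq:straight} shows that the sum has a single term, with $w_b=1$.

\subsection{Basis states and scalar product}
\label{sec:basis}

\paragraph{Basis states.} We fix a real number $t$ and define two interlacing sets of $n$ points,
\begin{equation}
O=t+2\eta\mathbb Z,\qquad O'=O+\eta,\qquad O,O'\subset\mathbb R/\pi\mathbb Z.
\end{equation}
For $a,b\in O$, let $\phi_{ab}=\delta_b-\delta_a$, where $\delta_a$ is the indicator function of $a$. To each $v=v_1\cdots v_\ell$ we attach the functions
\begin{equation}
v(z)=\prod_{i=1}^\ell\tfrac12\det(\psi(z),v_i),\qquad \hat v(z)=e^{\ii nz}\,\theta_4(2z)\,v(z),
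\end{equation}
and we extend this definition linearly to $V$. The function $\hat v$ is $\pi$-periodic. For distinct $a,b\in O$, we also define, up to a sign,
\begin{equation}
\Phi_{ab}(\xi)=\prod_{y\in O\cap(a,b)}\psi(y-\xi)\prod_{y\in O\cap(b,a)}\psi(y+\xi)\in V.
\end{equation}

\begin{lemma}
\label{lem:basis}
The map $v\mapsto\hat v|_O$ is an isomorphism from $V$ onto the space of functions on $O$ with zero sum. It sends $\Phi_{ab}(0)$ to $c\,\phi_{ab}$, with $c\neq0$. It sends $\Phi_{ab}'(0)$ to $c\,\dot\phi_{ab}$, where $\dot\phi_{ab}(x)=-|\omega_{ab}(x)|$ for $x\in O\setminus\{a,b\}$.
\end{lemma}

\begin{proof}
The function $F(z)=\prod_{j=0}^{n-1}[z,t+2j\eta]$ has simple zeros on $O$, and $F(z+2\eta)=-F(z)$. Hence $e^{\ii nx}F'(x)$ takes the same value $C\neq0$ at all $x\in O$, and
\begin{equation}
\hat v(x)=C\operatorname*{Res}_{z=x}\frac{\theta_4(2z)v(z)}{F(z)}.
\end{equation}
For $v=\Phi_{ab}(0)$, we have $v(z)=\pm F(z)/([z,a][z,b])$. By \eqref{eq:omega}, $C\theta_4(2z)v(z)/F(z)=c\,\omega_{ab}(z)$ with $c\neq0$. Taking residues gives $\hat v|_O=c\,\phi_{ab}$. For fixed $a$, we obtain $\ell+1=\dim V$ independent functions. This proves the first two claims.

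Let $x\in O\setminus\{a,b\}$. When we differentiate $\Phi_{ab}(\xi)$ and evaluate at $z=x$, only the factor with $y=x$ contributes. The result is $v'(x)$ if $x\in(a,b)$, and $-v'(x)$ if $x\in(b,a)$. Since $v'(x)/F'(x)$ is the value of $v/F$ at $x$, we find $\dot\phi_{ab}(x)=\pm\omega_{ab}(x)$, with the same signs. The last claim follows from \eqref{eq:sign}.
\end{proof}

From now on, we identify $V$ with the functions of zero sum on $O$, and states of $V^L$ with functions on $O^L$.

\paragraph{Scalar product.} The states $\gamma_y=\delta_{y+\eta}-\delta_{y-\eta}$, $y\in O'$, span $V$. Their only linear relation is $\sum_y\gamma_y=0$. By \eqref{eq:omega}, the function
\begin{equation}
\label{eq:w}
\begin{split}
g(x,y)&:=Z(x,y+\eta)-Z(x,y-\eta)\\
&=\frac{\theta_1'(0)\,\theta_1(2\eta)\,\theta_4(2x)\,\theta_4(2y)}{\theta_1(x-y+\eta)\,\theta_1(x-y-\eta)\,\theta_4(x+y+\eta)\,\theta_4(x+y-\eta)}
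\end{split}
\end{equation}
is symmetric in $x$ and $y$.

\begin{lemma}
\label{lem:scalar}
There is a scalar product on $V$ such that
\begin{equation}
\label{eq:scalar}
\langle\gamma_y,v\rangle=-2\sum_{x\in O}Z(y,x)\,\hat v(x)\quad\text{for all }y\in O',\ v\in V.
\end{equation}
\end{lemma}

\begin{proof}
The formula prescribes the Gram matrix $\langle\gamma_y,\gamma_{y'}\rangle=-2g(y,y')$. This matrix is real and symmetric, and its rows sum to zero by telescoping. Hence it defines a Hermitian form on $V$. The square norm of $\sum_yc_y\gamma_y$ is $\sum_{y\neq y'}g(y,y')|c_y-c_{y'}|^2$. By \eqref{eq:w}, $g(y,y')>0$ for distinct $y,y'\in O'$. The form is therefore positive definite.
\end{proof}

\subsection{The supercharge}
\label{sec:Q}

\paragraph{Local supercharges and Hamiltonians.} The following lemma is the mechanism of \cite{YF,H13}. We state it in a form that also covers the height model of Section \ref{sec:gs}.

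Let $X^L$ be finite-dimensional Hilbert spaces, each with a unitary operator $S$ such that $S^L=1$. Let $\q_j:X^L\to X^{L+1}$, $1\leqslant j\leqslant L$, be operators such that, on $X^L$,
\begin{equation}
\label{eq:local}
S\q_j=\q_{j+1}S\quad(j<L),\qquad \q_1^\dagger\q_j=\q_{j-1}\q_1^\dagger\quad(j\geqslant3).
\end{equation}
We put $\tau=(-1)^{L+1}S$ and denote by $\Pi$ the orthogonal projector onto the $\tau$-invariant states. On these states, we define $\Q=\sqrt{L(L+1)}\,\Pi\q_1$. Finally, we define
\begin{equation}
\label{eq:h}
h=\q_1\q_1^\dagger+\tfrac12\big(\q_1^\dagger\q_1+\q_2^\dagger\q_2\big)-\q_1^\dagger\q_2-\q_2^\dagger\q_1,\qquad H=\sum_{r=0}^{L-1}S^rhS^{-r}.
\end{equation}

\begin{lemma}
\label{lem:anti}
For each $L\geqslant2$, we have $H=\Q\Q^\dagger+\Q^\dagger\Q$ on the $\tau$-invariant states.
\end{lemma}

\begin{proof}
Let $\tau f=f$. By \eqref{eq:local}, $\tau^r\q_1f=(-1)^r\q_{r+1}f$ for $r<L$, and $\tau^r\q_1^\dagger f=(-1)^r\q_{r+1}^\dagger f$ for $r<L-1$. We write $\Pi$ as the average of the powers of $\tau$, and use $\tau^L=\tau^{-1}$ on $X^{L+1}$. This gives
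\begin{align}
\tfrac1L\|\Q f\|^2&=\sum_{j=1}^L(-1)^{j-1}\langle\q_1f,\q_jf\rangle-\langle\q_2f,\q_1f\rangle,\\
\tfrac1L\|\Q^\dagger f\|^2&=\sum_{j=1}^{L-1}(-1)^{j-1}\langle\q_j^\dagger f,\q_1^\dagger f\rangle.
\end{align}
For $j\geqslant3$, we have $\langle\q_1f,\q_jf\rangle=\langle\q_{j-1}^\dagger f,\q_1^\dagger f\rangle$. These terms cancel when we add the two equations. Since $\|\q_1f\|=\|\q_2f\|$, the remaining terms sum to $\langle f,hf\rangle=\frac1L\langle f,Hf\rangle$.
\end{proof}

\paragraph{A local supercharge for arbitrary spin.} We choose a base point $o\in O$. The states $\phi_{ox}$, $x\neq o$, form a basis of $V$. We define $\q:V\to V\otimes V$ by
\begin{equation}
\label{eq:q}
\q\,\phi_{ox}=\phi_{ox}\otimes\phi_{ox}.
\end{equation}
For $\ell=1$, this is the normal form of the local supercharge found in \cite{HL2}. We apply the construction above to $X^L=V^L$, where $\q_j$ acts as $\q$ on the $j$-th site and $S(v_1\otimes\dots\otimes v_L)=v_L\otimes v_1\otimes\dots\otimes v_{L-1}$. Then $h$ acts on the first two sites, and we regard it as an operator on $V\otimes V$.

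The operator $d=\sum_{j=1}^L(-1)^{j-1}\q_j$ obeys $d^2=0$, because $(\q\otimes1)\q=(1\otimes\q)\q$. Moreover, \eqref{eq:local} implies $\Pi d=L\,\Pi\q_1\Pi$. Hence $\Pi d\,\Pi d=\Pi d^2=0$. On each space $W^L$, the supercharge is a non-zero multiple of $\Pi d$. Therefore $\Q^2=0$.

\subsection{Identification of the Hamiltonian}
\label{sec:ident}

We write $\m=\q^\dagger:V\otimes V\to V$. This map is symmetric in its two arguments. We define $M_{ab}=\m(\phi_{ab}\otimes\phi_{ab})$. Since $\phi_{ab}+\phi_{bc}=\phi_{ac}$, we have
\begin{equation}
\label{eq:mabc}
m_{abc}:=\m(\phi_{ab}\otimes\phi_{bc})=\tfrac12\big(M_{ac}-M_{ab}-M_{bc}\big).
\end{equation}
We first compute the action of $h$ in terms of these states.

\begin{lemma}
\label{lem:haction}
For all $a,b,c\in O$, we have
\begin{equation}
\label{eq:haction}
h(\phi_{ab}\otimes\phi_{bc})=-\sum_{x\in O}m_{abc}(x)\,\phi_{ax}\otimes\phi_{xc}-\tfrac12M_{ab}\otimes\phi_{bc}+\tfrac12\phi_{ab}\otimes M_{bc}.
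\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:q}, we obtain $\q\phi_{ab}=\phi_{oa}\otimes\phi_{ab}+\phi_{ab}\otimes\phi_{ob}$. We insert this into \eqref{eq:h}. The terms that contain $m_{abc}$ are
\begin{equation}
\q\,m_{abc}-m_{abc}\otimes\phi_{oc}-\phi_{oa}\otimes m_{abc}=\sum_xm_{abc}(x)\,(\phi_{ox}-\phi_{oa})\otimes(\phi_{ox}-\phi_{oc}).
\end{equation}
Here, we used that $m_{abc}$ has zero sum. The other terms are $\frac12\m\big(\phi_{ab}\otimes(\phi_{oa}-\phi_{ob})\big)\otimes\phi_{bc}$ and $\frac12\phi_{ab}\otimes\m\big(\phi_{bc}\otimes(\phi_{oc}-\phi_{ob})\big)$. Together, they give \eqref{eq:haction}.
\end{proof}

The next lemma is the step that depends on the choice \eqref{eq:scalar} of the scalar product.

\begin{lemma}
\label{lem:M}
For distinct $a,b\in O$ and $x\in O\setminus\{a,b\}$, we have $M_{ab}(x)=-2|\omega_{ab}(x)|$.
\end{lemma}

\begin{proof}
To a real state $v$, we attach its potential $Gv(x)=\langle v,\phi_{ox}\rangle$. The map $G$ is injective, even modulo constant functions. By \eqref{eq:q}, $GM_{ab}=(G\phi_{ab})^2$. By \eqref{eq:scalar}, $G\gamma_y=-2Z(y,\cdot)$ up to a constant.

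Let $I=O'\cap(a,b)$ and $J=O'\cap(b,a)$. Then $\phi_{ab}=\sum_{y\in I}\gamma_y=-\sum_{y'\in J}\gamma_{y'}$. We use one of these expressions for each factor of $(G\phi_{ab})^2$. Up to a constant and a multiple of $G\phi_{ab}$, we obtain
\begin{equation}
GM_{ab}(x)=-4\sum_{y\in I}\sum_{y'\in J}Z(y,x)Z(y',x).
\end{equation}
By \eqref{eq:omega}, the product $\big(Z(y,x)-Z(y,y')\big)\big(Z(y',x)-Z(y',y)\big)$ does not depend on $x$. Hence $Z(y,x)Z(y',x)$ equals $Z(y',y)Z(y,x)+Z(y,y')Z(y',x)$, up to a constant. It follows that, up to a multiple of $\phi_{ab}$,
\begin{equation}
M_{ab}=2\sum_{y\in I}\sum_{y'\in J}\big(Z(y',y)\gamma_y+Z(y,y')\gamma_{y'}\big).
\end{equation}
For $x\in(a,b)$, only $y=x\pm\eta$ contribute. The symmetry of $g$ makes the remaining sum telescope:
\begin{equation}
M_{ab}(x)=-2\sum_{y'\in J}g(y',x)=-2\sum_{y'\in J}g(x,y')=2\omega_{ab}(x).
\end{equation}
For $x\in(b,a)$, we find in the same way $M_{ab}(x)=-2\sum_{y\in I}g(x,y)=-2\omega_{ab}(x)$. We conclude with \eqref{eq:sign}.
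\end{proof}

We abbreviate $r_{ab}(x)=|\omega_{ab}(x)|$, with $r_{aa}=0$, and $s_{ab}=\sum_{x\in O\setminus\{a,b\}}r_{ab}(x)$. Since $M_{ab}$ has zero sum, the lemma implies
\begin{equation}
\label{eq:ends}
M_{ab}(a)+M_{ab}(b)=2s_{ab}.
\end{equation}
The third lemma spares us the computation of the coefficients in \eqref{eq:fusedVF}. Let $U_{ac}$ be the span of the states $\phi_{ax}\otimes\phi_{xc}$, $x\in O$.

\begin{lemma}
\label{lem:rigid}
Let $D$ be an operator on $V\otimes V$ such that $D(\phi_{ab}\otimes\phi_{bc})\in U_{ac}$ for all $a,b,c\in O$. Then $D$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The squares $\phi_{ab}^{\otimes2}$, indexed by unordered pairs of distinct points, are linearly independent. Indeed, $\phi_{ab}^{\otimes2}$ is the only one that does not vanish at the point $(a,b)$ of $O^2$. Therefore $U_{aa}\cap U_{bb}=\mathbb C\phi_{ab}^{\otimes2}$, and $D\phi_{ab}^{\otimes2}=\lambda_{ab}\phi_{ab}^{\otimes2}$.

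Let $a,b,c$ be distinct, and write $D(\phi_{ab}\otimes\phi_{bc})=\sum_{x\neq a,c}d_x\,\phi_{ax}\otimes\phi_{xc}$. We apply $D$ to the identity
\begin{equation}
\phi_{ab}\otimes\phi_{bc}+\phi_{cb}\otimes\phi_{ba}=\phi_{ac}^{\otimes2}-\phi_{ab}^{\otimes2}-\phi_{bc}^{\otimes2},
\end{equation}
and evaluate at the points $(x,c)$ and $(a,x)$, where $x\neq a,c$. All states of $U_{ca}$ vanish at these points. We obtain $d_x=\lambda_{bc}\delta_{xb}$ and $d_x=\lambda_{ab}\delta_{xb}$. Hence all the $\lambda_{ab}$ have a common value $\lambda$, and $D$ multiplies each $\phi_{ab}\otimes\phi_{bc}$ by $\lambda$. These states span $V\otimes V$.
\end{proof}

\begin{proposition}
\label{prop:ident}
We have $h=h_\xyz+4\theta_1'(2\eta)/\theta_1(2\eta)$. In particular, $H=H_\xyz-E_0$.
\end{proposition}

\begin{proof}
First, we show that $h-h_\xyz$ is a scalar. Let $a\in O$ and $b=a+2(k+1)\eta$, where $0\leqslant k\leqslant\ell$. Since $n\eta=\pi/2$, the definition \eqref{eq:Phi} gives
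\begin{equation}
\Phi(a,b-\pi/2\,|\,\xi-2\eta)=\pm\Phi_{ab}(\xi).
\end{equation}
The operator $\Sigma$ shifts both heights of a vector $\Phi$ by $\pi/2$. Hence, for $a\neq b\neq c$, the relation \eqref{eq:fusedVF} with $u=\xi-2\eta$ and $v=-2\eta$ becomes
\begin{equation}
\label{eq:VFO}
(1\otimes\Sigma)\check R_\ell(\xi)(1\otimes\Sigma)^{-1}\,\Phi_{ab}(\xi)\otimes\Phi_{bc}(0)=\sum_{x\neq a,c}w_x(\xi)\,\Phi_{ax}(0)\otimes\Phi_{xc}(\xi).
\end{equation}
The vectors $\Phi_{ax}(0)$ are linearly independent. Thus, $w_x$ is holomorphic at $\xi=0$, and $w_x(0)=\delta_{xb}$. We differentiate at $\xi=0$ and find that, modulo $U_{ac}$,
\begin{equation}
\label{eq:hxyz}
h_\xyz(\phi_{ab}\otimes\phi_{bc})=-\dot\phi_{ab}\otimes\phi_{bc}+\phi_{ab}\otimes\dot\phi_{bc}.
\end{equation}
By Lemmas \ref{lem:basis} and \ref{lem:M}, $M_{ab}-2\dot\phi_{ab}$ is supported on $\{a,b\}$. It is therefore a multiple of $\phi_{ab}$. Comparing \eqref{eq:hxyz} with \eqref{eq:haction}, we see that $h-h_\xyz$ satisfies the hypothesis of Lemma \ref{lem:rigid}.

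Second, we compute the scalar. We take $b=a-2\eta$ and $c=b-2\eta$ in $O$. This is the case where all steps go up, so that \eqref{eq:hxyz} holds exactly. We evaluate it at the point $(a,c)$, and divide by the value $-1$ of $\phi_{ab}\otimes\phi_{bc}$ at this point. The logarithmic derivatives of $\Phi_{ab}(\xi)$ and $\Phi_{bc}(\xi)$ give
\begin{equation}
A=\sum_{y\neq a,b}Z(y,a)-\sum_{y\neq b,c}Z(y,c),
\end{equation}
where $y$ runs over $O$. Next, we do the same with \eqref{eq:haction}. For $x\notin\{a,b,c\}$, both $\omega_{ab}(x)$ and $\omega_{bc}(x)$ are negative, and their sum is $\omega_{ac}(x)$. Hence $m_{abc}(x)=0$. Using \eqref{eq:mabc} and \eqref{eq:ends}, we obtain $B=r_{ac}(b)+s_{ab}+s_{bc}$. By \eqref{eq:sign},
\begin{gather}
r_{ac}(b)=Z(b,c)-Z(b,a),\\
s_{ab}=\sum_{y\neq a,b}\big(Z(y,a)-Z(y,b)\big),\qquad s_{bc}=\sum_{y\neq b,c}\big(Z(y,b)-Z(y,c)\big).
\end{gather}
The scalar is therefore $B-A=Z(a,b)-Z(b,a)+Z(b,c)-Z(c,b)$. Since $Z(x,y)-Z(y,x)=2\theta_1'(x-y)/\theta_1(x-y)$, this equals $4\theta_1'(2\eta)/\theta_1(2\eta)$.
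\end{proof}

The construction of $\Q$ depends on $t$ and $o$, but the proposition shows that $H$ does not. In particular, the space of singlets, which is the kernel of $H$ in $W^L$, is the same for all $t$.

\subsection{Supersymmetry singlets: cohomology}
\label{sec:cohom}

By the Hodge decomposition, each cohomology class of $\Q$ contains exactly one singlet. The complex $(W^L,\Pi d)$ is the cyclic cochain complex of the algebra $\mathbb C^{\ell+1}$, whose cohomology is classical \cite{loday}. We include the short computation.

\begin{proposition}
\label{prop:cohom}
For even $L$, the cohomology of $\Q$ in $W^L$ vanishes. For odd $L$, the classes of $\phi_{ox}^{\otimes L}$, $x\in O\setminus\{o\}$, form a basis of it.
\end{proposition}

\begin{proof}
We regard the tensor products of the $\phi_{ox}$ as words in $\ell+1$ letters of odd degree. Then $d$ is the odd derivation that doubles a letter, and $\tau$ is the rotation of a word with the usual rule of signs. The projector $\Pi$ identifies $W^L$ with the span of words modulo rotations. The complex splits into two parts.

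The first part consists of the powers of a single letter. The state $\Pi\phi_{ox}^{\otimes L}$ is $\phi_{ox}^{\otimes L}$ for odd $L$ and zero for even $L$. Hence $\Pi d$ vanishes on this part, which yields the classes in the statement.

The second part consists of the cyclic words with $k\geqslant2$ maximal runs of equal letters. The operator $d$ preserves $k$. It lengthens a run of odd length by one letter, and annihilates a run of even length. Let $\kappa$ act run by run as an odd derivation that shortens a run of even length by one letter, and annihilates a run of odd length. It is well defined on cyclic words. We have $d\kappa+\kappa d=1$ on each run, and hence $d\kappa+\kappa d=k$ on each word. This part is therefore acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We use the scalar product of Lemma \ref{lem:scalar} and the supercharge of Section \ref{sec:Q}. Proposition \ref{prop:ident} shows that $H_\xyz$ is Hermitian. Together with Lemma \ref{lem:anti}, it gives \eqref{eq:E0}. The number of singlets follows from Proposition \ref{prop:cohom}.
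\end{proof}

\section{The transfer-matrix eigenvalues}
\label{sec:tm}

In this section, we prove Theorem \ref{thm:2}. We first express the Lax operator in terms of projectors on the auxiliary space. Then, we show that traces of products of projectors can be evaluated on any representative of a cohomology class.

\subsection{The Lax operator}

Let $\psi^*(x)=\frac12\det(\psi(x),\cdot\,)$. For real $x$, $\epsilon=\pm$ and $\theta_1(2u)\neq0$, the matrix
\begin{equation}
P_\epsilon(x)=\frac{\psi(x-\epsilon u)\,\psi^*(x+\epsilon u)}{[x+\epsilon u,x-\epsilon u]}
\end{equation}
is an idempotent of rank one. The next lemma is the factorised form of Sklyanin's operator \cite{sklyanin,KZ}, specialised to \eqref{eq:eta}.

\begin{lemma}
\label{lem:Lax}
Let $w\in\mathbb C^2$ and $v\in V$. If we apply the map $v\mapsto\hat v(z)$ to the second factor of $\sigma^2_0\Lax(u)(w\otimes v)$, then we obtain
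\begin{equation}
-\theta_1(2u)\sum_{\epsilon=\pm}\hat v(z+\epsilon\eta)\,P_\epsilon(z+\epsilon\eta)\,w.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $R(u)$ is symmetric and commutes with $\sigma^2\otimes\sigma^2$. Hence \eqref{eq:straight} also holds for its right action on the covectors $\psi^*$. The evaluation map $\mathrm{ev}_z:v\mapsto v(z)$ is $\psi^*(z)^{\otimes\ell}$. We apply \eqref{eq:straight} to the $\ell$ factors of \eqref{eq:Lax} in turn, and find
\begin{multline}
\big(\psi^*(z+\epsilon u+\epsilon(\ell+1)\eta)\otimes\mathrm{ev}_z\big)\Lax(u)\\
=\theta_1\big(2u+2(\ell+1)\eta\big)\,\psi^*(z+\epsilon u+\epsilon\eta)\otimes\mathrm{ev}_{z+\epsilon\eta}.
\end{multline}
Now, we use $(\ell+1)\eta=\pi/2-\eta$ and $\psi^*(y+\epsilon\pi/2)=-\ii\epsilon\,\psi^*(y)\sigma^2$. Let $w'\in\mathbb C^2$ be the value of $\sigma_0^2\Lax(u)(w\otimes v)$ under $\mathrm{ev}_z$, and put $x_\epsilon=z+\epsilon\eta$. Then
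\begin{equation}
\psi^*(z+\epsilon u-\epsilon\eta)\,w'=-\ii\epsilon\,\theta_1(2u-2\eta)\,v(x_\epsilon)\,\psi^*(x_\epsilon+\epsilon u)\,w.
\end{equation}
For generic $u$, these two equations determine $w'$. Indeed,
\begin{equation}
\sum_\epsilon\frac{\psi(x_\epsilon-\epsilon u)\,\psi^*(z+\epsilon u-\epsilon\eta)}{\epsilon\,\theta_1(2u-2\eta)\,\theta_4(2z)}=1.
\end{equation}
We obtain $\theta_4(2z)w'=-\ii\theta_1(2u)\sum_\epsilon\epsilon\,\theta_4(2x_\epsilon)v(x_\epsilon)P_\epsilon(x_\epsilon)w$. The claim follows upon multiplication by $e^{\ii nz}=-\ii\epsilon\,e^{\ii nx_\epsilon}$.
\end{proof}

\subsection{The eigenvalues}

For $\Psi\in V^L$, we apply $v\mapsto\hat v(x)$ to every site, and denote the resulting number by $\Delta\Psi(x)$. This defines a $\pi$-periodic function of $x$. For $x\in O$, it is the diagonal component $\Psi(x,\dots,x)$. The following lemma is an instance of the pairing between cyclic cocycles and idempotents \cite{loday}.

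\begin{lemma}
\label{lem:chern}
Let $L\geqslant3$ be odd. The map $\Psi\mapsto\Delta\Psi|_O$ is an isomorphism from the space of singlets onto the space of functions on $O$ with zero sum. For each singlet $\Psi$ and each family $(e_x)_{x\in O}$ of idempotent matrices of the same size, we have
\begin{equation}
\label{eq:chern}
\sum_{x_1,\dots,x_L\in O}\Psi(x_1,\dots,x_L)\,\tr(e_{x_1}\cdots e_{x_L})=\sum_{x\in O}\Delta\Psi(x)\,\tr e_x.
\end{equation}
\end{lemma}

\begin{proof}
Let $E:V\to\mathrm{Mat}$ be the linear map with $E(\phi_{ox})=e_x-e_o$. The left-hand side of \eqref{eq:chern} is $\chi(\Psi)$, where $\chi(v_1\otimes\dots\otimes v_L)=\tr E(v_1)\cdots E(v_L)$. Since $L$ is odd, $\chi\Pi=\chi$.

First, we show that $\chi d=0$. We have $(e_x-e_o)^2=E(\phi_{ox})-e_oE(\phi_{ox})-E(\phi_{ox})e_o$. Hence, inside $\chi$, the action of $\q$ on a site replaces $E(v)$ by $E(v)-e_oE(v)-E(v)e_o$. We take the alternating sum over the $L-1$ sites. The terms without $e_o$ cancel because $L-1$ is even. The terms with $e_o$ telescope, and the two extreme ones cancel by the cyclicity of the trace.

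Second, we evaluate $\chi$ on the representatives. The matrices $A=e_x-e_o$ and $B=1-e_x-e_o$ anticommute, and $A^2+B^2=1$. For odd $k$, this gives $\tr(A^k-A^{k+2})=\tr(A^kB^2)=0$, as in \cite{ASS}. Hence $\chi(\phi_{ox}^{\otimes L})=\tr e_x-\tr e_o$.

By Proposition \ref{prop:cohom}, $\Psi=\sum_{x\neq o}c_x\phi_{ox}^{\otimes L}+\Pi df$ for some $f$, and $\Psi\mapsto\rho=\sum_{x\neq o}c_x\phi_{ox}$ is an isomorphism. The two steps above show that $\chi(\Psi)=\sum_x\rho(x)\tr e_x$. The scalar idempotents $e_x=\delta_{xx_0}$ give $\Delta\Psi(x_0)=\rho(x_0)$. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The transfer matrix commutes with $H_\xyz$ and $S$. Hence it preserves the space of singlets. By continuity, we may assume that $\theta_1(2u)\neq0$.

Let $\Psi$ be a singlet and $z\in\mathbb R$. We choose $t$ such that $z\in O'$. By Lemma \ref{lem:Lax}, $\Delta(\T(u)\Psi)(z)$ is $-\theta_1(2u)^L$ times the left-hand side of \eqref{eq:chern}, where $e_{z+\epsilon\eta}$ is the transpose of $P_\epsilon(z+\epsilon\eta)$ and all other $e_x$ vanish. Therefore
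\begin{equation}
\label{eq:adj}
\Delta(\T(u)\Psi)(z)=-\theta_1(2u)^L\big(\Delta\Psi(z+\eta)+\Delta\Psi(z-\eta)\big).
\end{equation}
Thus, the restriction $\mathcal A$ of $\theta_1(2u)^{-L}\T(u)$ to the singlets does not depend on $u$.

We apply \eqref{eq:adj} twice. By Lemma \ref{lem:chern}, $\mathcal A^2$ is conjugate to the operator $\rho(x)\mapsto\rho(x+2\eta)+2\rho(x)+\rho(x-2\eta)$ on the functions of zero sum on $O$. This operator is diagonalisable, with eigenvalues $4\cos^2(\pi k/n)$, $k=1,\dots,n-1$. Each non-zero eigenvalue occurs twice, and the eigenvalue zero occurs at most once.

It remains to determine the signs. The simultaneous action of $\sigma^3$ on all spins commutes with $H_\xyz$ and $S$. It maps $\T(u)$ to $(-1)^L\T(u)=-\T(u)$, because $\sigma^3$ anticommutes with each factor $\sigma_0^2$ in \eqref{eq:T}. Hence $\mathcal A$ is conjugate to $-\mathcal A$. Its eigenvalues are therefore the $n-1$ distinct numbers $2\cos(\pi k/n)$.
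\end{proof}

\section{The ground states}
\label{sec:gs}

In this section, we prove Theorem \ref{thm:3}. To this end, we transport the eigenstates outside $W^L$ to a model of heights. For $\ell=1$, heights were used in \cite{HF} to relate the XYZ chain to the supersymmetric fermions of \cite{FNS}. We assume throughout that $L\geqslant3$.

A \emph{closed path} is a sequence $\mathbf a=(a_1,\dots,a_L)\in O^L$ with $a_j\neq a_{j+1}$ for all $j$, where indices are taken modulo $L$. For any $\mathbf a\in O^L$, we define
\begin{equation}
\phi(\mathbf a)=\phi_{a_1a_2}\otimes\phi_{a_2a_3}\otimes\dots\otimes\phi_{a_La_1}.
\end{equation}
This state vanishes unless $\mathbf a$ is a closed path.

\begin{lemma}
\label{lem:span}
The span of the states $\phi(\mathbf a)$ contains every eigenvector of $S$ whose eigenvalue is not $(-1)^{L+1}$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,L\}$, let $\mathbf a^J$ be obtained from $\mathbf a$ by replacing $a_j$ with $o$ for all $j\in J$. We expand each factor of $\phi(\mathbf a)$ as $\phi_{oa_{j+1}}-\phi_{oa_j}$. In the alternating sum over $J$, only the two terms that involve every $a_j$ survive. Hence
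\begin{equation}
\sum_J(-1)^{|J|}\phi(\mathbf a^J)=\big(S^{-1}+(-1)^L\big)\,\phi_{oa_1}\otimes\dots\otimes\phi_{oa_L}.
\end{equation}
The span therefore contains the range of $S^{-1}-(-1)^{L+1}$.
\end{proof}

\paragraph{The height Hamiltonian.} We sum \eqref{eq:haction} over the bonds of the chain. The terms that contain $M_{ab}$ explicitly cancel, and we obtain
\begin{equation}
\label{eq:K}
H\phi(\mathbf a)=\sum_{\mathbf a'}K(\mathbf a,\mathbf a')\,\phi(\mathbf a'),
\end{equation}
where $\mathbf a,\mathbf a'$ are closed paths. The entries of $K$ follow from \eqref{eq:mabc}, Lemma \ref{lem:M} and \eqref{eq:ends}. The diagonal entries are
\begin{equation}
\label{eq:Kdiag}
K(\mathbf a,\mathbf a)=\sum_{j=1}^L\big(r_{a_{j-1}a_{j+1}}(a_j)+s_{a_ja_{j+1}}\big)>0.
\end{equation}
If $\mathbf a'$ is obtained from $\mathbf a$ by changing one height $b$, with neighbours $a$ and $c$, to $x$, then
\begin{equation}
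\label{eq:Koff}
K(\mathbf a,\mathbf a')=r_{ac}(x)-r_{ab}(x)-r_{bc}(x)\leqslant0.
\end{equation}
The inequality is the triangle inequality for $\omega_{ac}=\omega_{ab}+\omega_{bc}$. It is strict for $x=b\pm2\eta$, because $\omega_{ab}(x)$ and $\omega_{bc}(x)$ then have opposite signs by \eqref{eq:sign}. All other entries vanish.

Let $X^L$ be the space of functions on the closed paths of length $L$. We equip it with the scalar product defined by the weight
\begin{equation}
\nu(\mathbf a)=\prod_{j=1}^L\frac{\theta_1'(0)\,\theta_4(2a_j)}{|[a_j,a_{j+1}]|}>0,
\end{equation}
and with the rotation $(Sf)(a_1,\dots,a_L)=f(a_2,\dots,a_L,a_1)$.

\begin{proposition}
\label{prop:face}
The matrix $K$ is Hermitian on $X^L$ and commutes with $S$. For odd $L$, it is non-negative on the rotation-invariant functions.
\end{proposition}

\begin{proof}
We define $\q_j:X^L\to X^{L+1}$ as follows. The value of $\q_jf$ on a path is the value of $f$ on the path with $a_{j+1}$ deleted. It is zero if the deletion makes two equal heights adjacent. By \eqref{eq:omega}, the insertion of $x$ between $a$ and $c$ multiplies $\nu$ by $r_{ac}(x)$. Hence
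\begin{equation}
(\q_j^\dagger f)(a_1,\dots,a_L)=\sum_{x\neq a_j,a_{j+1}}r_{a_ja_{j+1}}(x)\,f(a_1,\dots,a_j,x,a_{j+1},\dots,a_L).
\end{equation}
These operators obey \eqref{eq:local}. We compute the terms of \eqref{eq:h}. The operator $\q_j^\dagger\q_j$ is the multiplication by $s_{a_ja_{j+1}}$. The operator $\q_1\q_1^\dagger$ replaces $a_2$ by $x$ with the coefficient $r_{a_1a_3}(x)$, where $x=a_2$ is allowed. The operators $\q_1^\dagger\q_2$ and $\q_2^\dagger\q_1$ replace $a_2$ by $x\neq a_2$ with the coefficients $r_{a_1a_2}(x)$ and $r_{a_2a_3}(x)$. Comparing with \eqref{eq:Kdiag} and \eqref{eq:Koff}, we find $K=\sum_rS^rhS^{-r}$. The claims follow from Lemma \ref{lem:anti}.
\end{proof}

We call a closed path \emph{frozen} if all its increments equal $2\eta$, or if all of them equal $-2\eta$. A \emph{move} changes one height by $\pm2\eta$, and must lead to a closed path.

\begin{lemma}
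\label{lem:connect}
A closed path that is not frozen is connected to its rotation by a sequence of moves.
\end{lemma}

\begin{proof}
We measure heights in units of $2\eta$, and lift the path to a sequence $(b_j)_{j\in\mathbb Z}$ with periodic increments in $\{1,\dots,n-1\}$. The rotated path lifts to $c_j=b_{j+1}>b_j$. We lower the sequence $c$ by moves until it equals $b$. Moves preserve the sum of the increments over a period, so that $c$ never becomes frozen.

Suppose that $c\geqslant b$ and $c\neq b$, and consider the indices at which $c_j-b_j$ is maximal. We can lower $c_j$ by one unless $c_j-c_{j-1}=1$ or $c_{j+1}-c_j=n-1$. In the first case, the maximum is also attained at $j-1$. In the second case, it is also attained at $j+1$. Suppose that no move is possible at any of these indices. Since $1\neq n-1$, the obstruction then propagates in a single direction around the whole path. This would make $c$ frozen. Hence we can always lower $c$ while keeping $c\geqslant b$.
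\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Theorem \ref{thm:1}, $H=H_\xyz-E_0$ is non-negative on $W^L$, and its kernel there is the space of singlets. Let $\Psi$ be a joint eigenvector with $H\Psi=E\Psi$ and $S\Psi=\lambda\Psi$, where $\lambda\neq1$. We have to show that $E>0$.

First, we define $f(\mathbf a)=\langle\phi(\mathbf a),\Psi\rangle$. By Lemma \ref{lem:span}, $f\neq0$. By \eqref{eq:K}, $Kf=Ef$. Moreover, $Sf=\lambda f$, so that $|f|$ is rotation-invariant. From \eqref{eq:Koff} and Proposition \ref{prop:face}, we obtain
\begin{equation}
\label{eq:PF}
E\,\|f\|^2=\langle f,Kf\rangle\geqslant\langle|f|,K|f|\rangle\geqslant0.
\end{equation}

Second, suppose that $E=0$. Then both inequalities are equalities, and the second one implies $K|f|=0$. Let $\mathbf a$ and $\mathbf a'$ be related by a move, so that $K(\mathbf a,\mathbf a')<0$. The equation $K|f|=0$ shows that $f(\mathbf a)$ and $f(\mathbf a')$ vanish together. If they do not vanish, then the first equality in \eqref{eq:PF} shows that they have the same phase. By Lemma \ref{lem:connect} and $\lambda\neq1$, it follows that $f$ vanishes on all paths that are not frozen.

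Two distinct frozen paths differ in at least two heights, so that $K$ has no entry between them. Hence \eqref{eq:Kdiag} gives $\langle f,Kf\rangle>0$. This contradicts $E=0$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the integrable XYZ chain of spin $\ell/2$ is supersymmetric at the crossing parameter $\pi/(\ell+2)$, for every $\ell$ and every nome $0<p<1$. For odd lengths, its ground states are the $\ell+1$ supersymmetry singlets. Their energy has no finite-size corrections, and the transfer matrix separates them through the factors $2\cos(\pi k/(\ell+2))$. By \eqref{eq:adj}, these factors come from the adjacency operator of a cycle of heights.

Our results do not determine the ground states for even $L$, where there are no singlets. They also do not cover the inhomogeneous chain, because the supercharge relates homogeneous chains only. The form of Lemma \ref{lem:Lax} nevertheless suggests the following statement. For $\ell=1$, it is the conjecture of Razumov and Stroganov \cite{RS}.

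\begin{conjecture}
Let $L$ be odd, and replace $\Lax_{0j}(u)$ by $\Lax_{0j}(u-u_j)$ in \eqref{eq:T}. Then the transfer matrix has the eigenvalues
\begin{equation}
2\cos\Big(\frac{\pi k}{\ell+2}\Big)\prod_{j=1}^L\theta_1(2u-2u_j),\qquad k=1,\dots,\ell+1.
\end{equation}
\end{conjecture}

Theorem \ref{thm:2} proves this when all the $u_j$ are equal. A proof in general would be a first step towards exact formulas for the ground-state components at arbitrary spin.

\end{document}
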